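\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the continuity of solutions to parabolic equations
with generalized Orlicz growth under non-logarithmic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Skrypnik and Voitovych on the
continuity of bounded solutions to equations modeled on
$$
u_t-\dv\left(g(x,t,|\nabla u|)\,\frac{\nabla u}{|\nabla u|}\right)=0 .
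$$
Here $g$ has $(p,q)$-growth and satisfies
$$
g(x,t,k/r)\leqslant c_1\,g(x',t',k/r)\ \ \text{in } Q_{r,r}(x_0,t_0)
\ \ \text{for } 0<k\leqslant\lambda(r),
\qquad \int_0\lambda(r)\,\frac{dr}{r}=+\infty .
$$
The proof rests on one energy inequality and does not separate degenerate
equations from singular ones. It also shows that the monotonicity of
$g(x_0,t_0,z)/z$, assumed in the original theorem, is not needed.
\end{abstract}

\section{Introduction and main results}\label{Sect1}

Let $\Omega_T:=\Omega\times(0,T)$, where $T>0$ and
$\Omega\subset\mathbb{R}^n$, $n\geqslant2$, is a bounded domain. The subject
of this paper is the equation
\begin{equation}\label{eq1.1}
u_t-\dv\mathbf{A}(x,t,\nabla u)=0,\quad (x,t)\in\Omega_T,
\end{equation}
in which $\mathbf{A}$ is a Carath\'eodory vector field such that
\begin{equation}\label{eq1.2}
\mathbf{A}(x,t,\xi)\cdot\xi\geqslant K_1\,g(x,t,|\xi|)\,|\xi|,\qquad
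|\mathbf{A}(x,t,\xi)|\leqslant K_2\,g(x,t,|\xi|),
\end{equation}
with $K_1,K_2>0$. The function $g(x,t,z)$ is positive for $z>0$ and vanishes
for $z=0$. Writing $Q_{r,\theta}(x_0,t_0):=B_r(x_0)\times(t_0-\theta,t_0)$, we
consider the following conditions on it.
\begin{itemize}
\item[$({\rm g}_0)$] The functions $g(\cdot,\cdot,1)$ and $1/g(\cdot,\cdot,1)$
are locally bounded in $\Omega_T$.
\item[$({\rm g}_1)$] For some $1<p<q$, all $(x,t)\in\Omega_T$ and all
$z_2\geqslant z_1>0$,
$$
\left(\frac{z_2}{z_1}\right)^{p-1}\leqslant\frac{g(x,t,z_2)}{g(x,t,z_1)}
\leqslant\left(\frac{z_2}{z_1}\right)^{q-1}.
$$
\item[$({\rm g}_2)$] (At a point $(x_0,t_0)\in\Omega_T$.) There are a cylinder
$Q_{R_0,R_0}(x_0,t_0)\subset\Omega_T$, a number $c_1\geqslant1$ and a
non-decreasing function $\lambda:(0,R_0)\to(0,1]$ with
$\lambda(2r)\leqslant\frac32\lambda(r)$ for $r<R_0/2$, such that
$$
g(x,t,k/r)\leqslant c_1\,g(x',t',k/r)
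$$
whenever $0<r<R_0$, $0<k\leqslant\lambda(r)$ and
$(x,t),(x',t')\in Q_{r,r}(x_0,t_0)$.
\end{itemize}

\begin{remark}\label{rem1.1}
These conditions follow from the standing assumptions of Skrypnik and Voitovych
\cite{SV}. There $({\rm g}_1)$ is the same, while $({\rm g}_2)$ is imposed for
every cylinder in $\Omega_T$ in a stronger form: it is required in
$Q_{r,K_3r}$ for $k\leqslant K\lambda(r)$, with arbitrary $K,K_3>0$, and
$\lambda$ satisfies, among other things, $\lambda(r)\to0$ and
$\lambda(2r)\leqslant(3/2)^{1-\delta_0}\lambda(r)$. Our version is obtained by
taking $K=K_3=1$ and decreasing $R_0$. To get $({\rm g}_0)$, note that for
small $R$ the cylinder $Q_{R/2,R/2}(x_0,t_0+R/4)$ is a neighborhood of
$(x_0,t_0)$. On it $g(\cdot,\cdot,1)$ lies between two positive constants, by
$({\rm g}_1)$ and by $({\rm g}_2)$ for the cylinder $Q_{R,R}(x_0,t_0+R/4)$.
\end{remark}

\begin{remark}\label{rem1.2}
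The model case is the double-phase function $g=z^{p-1}+a(x,t)z^{q-1}$,
$a\geqslant0$. If the oscillation of $a$ in $Q_{r,r}(x_0,t_0)$ is at most
$A\,(r\ln\frac1r)^{q-p}$ for small $r$, then $({\rm g}_2)$ holds with
$c_1=1+A$ and $\lambda(r)=1/\ln\frac1r$. More examples are given in
\cite[Section~1]{SV}.
\end{remark}

For power growth, H\"older continuity of solutions is due to DiBenedetto when
$p>2$ and to Chen and DiBenedetto when $p<2$; see \cite{ChDB,DB}. Later proofs
\cite{CiVe,GSV,LiaoUn} are built on the expansion of positivity, which is
obtained in \cite{DGV} by exponential changes of the time variable, one for
each range of $p$. Hwang and Lieberman \cite{HL1,HL2} treated Orlicz growth
$g=g(z)$ in the two cases $p\geqslant2$ and $q\leqslant2$. For growth laws of
mixed type, Antonini \cite{Ant} has recently proved Schauder estimates,
assuming that $\mathbf{A}$ is differentiable and elliptic in $\xi$ and H\"older
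continuous in $x$.

Non-logarithmic conditions go back to Zhikov \cite{Zh}. For generalized Orlicz
growth they were studied in \cite{SVB1}, and the condition
\begin{equation}\label{eq1.3}
\int_0\lambda(r)\,\frac{dr}{r}=+\infty
\end{equation}
was shown in \cite{HSV} to imply continuity in the elliptic case. The parabolic
result is \cite[Theorem~1.1]{SV}. It assumes in addition that
$z\mapsto g(x_0,t_0,z)/z$ is, for large $z$, either non-decreasing (the
degenerate case) or non-increasing (the singular case). The two cases are
proved separately, from five families of integral inequalities, two of which
are logarithmic. Our purpose is to give one short argument that covers both
cases and needs no such assumption.

\begin{definition}
A bounded weak solution of \eqref{eq1.1} is a function
$$
u\in C_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))\cap
L^q_{\rm loc}(0,T;W^{1,q}_{\rm loc}(\Omega))\cap L^\infty(\Omega_T)
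$$
that satisfies \eqref{eq1.1} in the sense of distributions. We call $u$
continuous at a point if its essential oscillation over shrinking
neighborhoods of this point tends to zero.
\end{definition}

Every bounded weak solution in the sense of \cite{SV} is of this kind. Below,
$\osc$ denotes the essential oscillation, and the \emph{data} are
$n,p,q,K_1,K_2,c_1$.

\begin{theorem}\label{th1.1}
Let $u$ be a bounded weak solution of \eqref{eq1.1}, \eqref{eq1.2}, and let
$({\rm g}_0)$, $({\rm g}_1)$ hold. If $({\rm g}_2)$ and \eqref{eq1.3} hold at
$(x_0,t_0)$, then $u$ is continuous at $(x_0,t_0)$. If they hold at every point
of $\Omega_T$, then $u$ has a representative in $C_{\rm loc}(\Omega_T)$.
\end{theorem}

This will be deduced from an estimate in backward cylinders, for which
$({\rm g}_0)$ is not needed.

\begin{theorem}\label{th1.2}
Let $u$ be a weak solution of \eqref{eq1.1}, \eqref{eq1.2} with
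$|u|\leqslant M$, $M\geqslant1$, and let $({\rm g}_1)$, $({\rm g}_2)$ hold in
$Q_{R_0,R_0}(x_0,t_0)$. Put $\kappa:=\max\{2,q\}$. There are $\beta>0$,
depending only on the data, and $\rho,c>0$, independent of $u$, such that
\begin{equation}\label{eq1.4}
\osc_{Q_{r,cr^{\kappa}}(x_0,t_0)}u\leqslant
4M\exp\left(-\frac{\beta}{M}\int_r^{\rho}\lambda(s)\,\frac{ds}{s}\right),
\quad 0<r\leqslant\rho .
\end{equation}
\end{theorem}

\begin{remark}\label{rem1.3}
By Remark \ref{rem1.1}, these theorems contain \cite[Theorem~1.1]{SV},
including its assertion that $u\in C_{\rm loc}(\Omega_T)$ when $p\geqslant2$ or
$q\leqslant2$. They also cover equations that are neither degenerate nor
singular. For instance, let $g(z)=z\,e^{h(\ln z)}$ with
$h(s)=\frac14s\sin\ln(1+|s|)$. Since $|h'|\leqslant\frac12$, condition
$({\rm g}_1)$ holds with $p=\frac32$, $q=\frac52$, while $g(z)/z$ has lower
limit $0$ and upper limit $+\infty$ as $z\to+\infty$. For $g$ independent of
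$(x,t)$ we may take $\lambda\equiv1$, and \eqref{eq1.4} is then a H\"older
estimate for all $1<p<q$.
\end{remark}

The main step is Lemma \ref{lem2.4}. It says that if the level is lowered by a
fixed factor and a fixed fraction of the intrinsic time elapses, then the
measure of the sublevel set drops by a fixed amount. Only two comparable levels
enter its proof, so it does not matter how the intrinsic time depends on the
level. After finitely many such steps the sublevel set is small, and a
De\,Giorgi iteration (Lemma \ref{lem2.3}) gives a pointwise bound. The duration
of every step is known beforehand, so the process can be timed to end at $t_0$.

Several ingredients are borrowed. Intrinsic scaling is DiBenedetto's method
\cite{DB}, and the use of levels of size $\lambda(r)$ comes from \cite{HSV,SV}.
Lowering the measure of a level set in finitely many steps is the plan of Chen
and DiBenedetto \cite{ChDB} for singular equations, where it is carried out
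with logarithmic estimates. Liao \cite{LiaoDG} propagates measure information
in small steps by energy estimates alone. Lemma \ref{lem2.4} is related to the
parabolic intermediate value lemmas of \cite{CCV,CaVa,Gue}, and truncation at
$x$-dependent levels in place of cutoff functions is used in \cite{CCV}. To our
knowledge, the form of Lemma \ref{lem2.4}, which passes from one time slice to
another prescribed slice, and its use to remove the distinction between the
two cases are new.

Section \ref{Sect2} contains the energy inequality and the two lemmas just
described. The theorems are proved in Section \ref{Sect3}.

\section{Auxiliary material and integral estimates}\label{Sect2}

\subsection{Auxiliary propositions}

Let $B:=B_1(0)$ and let $m$ be Lebesgue measure on $B$, normalized so that
$m(B)=1$. Integrals with respect to $m$ are taken over $B$ unless indicated
otherwise. The letter $\gamma$ stands for constants that depend only on the
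data.

We quote two classical inequalities. The first is Sobolev's:
$\|f\|_{L^{n/(n-1)}(B)}\leqslant c(n)\|\nabla f\|_{L^1(B)}$ for
$f\in W^{1,1}_0(B)$. The second is the De\,Giorgi--Poincar\'e inequality; see
\cite[Chapter~I, Lemma~2.2]{DB}.

\begin{lemma}\label{lem2.1}
If $B'$ is a ball of radius $r$, $f\in W^{1,1}(B')$ and $k<l$, then
$$
(l-k)\,|B'\cap\{f\leqslant k\}|\;|B'\cap\{f\geqslant l\}|
\leqslant c(n)\,r^{n+1}\int_{B'\cap\{k<f<l\}}|\nabla f|\,dx .
$$
\end{lemma}

\subsection{Normalized solutions and the energy estimate}

Let $\overline{B_r(x_0)}\times[s,s']\subset\Omega_T$. Suppose that
$v=\pm u+{\rm const}$ is non-negative in $B_r(x_0)\times(s,s')$ and that, for
some $k,\Gamma>0$,
\begin{equation}\label{eq2.1}
\Gamma\leqslant g(x,t,k/r)\leqslant c_1\Gamma\quad\text{in }B_r(x_0)\times(s,s').
\end{equation}
Put
\begin{equation}\label{eq2.2}
\theta:=\frac{kr}{\Gamma},\qquad \tau:=\frac{s'-s}{\theta},\qquad
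w(x,t):=\frac{v(x_0+rx,\,s+\theta t)}{k},\quad (x,t)\in B\times[0,\tau].
\end{equation}
We call any function $w$ obtained in this way a \emph{normalized solution on}
$[0,\tau]$, and write $w(t)$ for $w(\cdot,t)$. It is bounded and non-negative,
and belongs to $C([0,\tau];L^2(B))\cap L^q(0,\tau;W^{1,q}(B))$. It satisfies
$w_t=\dv\mathbf{a}$, where $\mathbf{a}(x,t)$ is the value of
$\pm\Gamma^{-1}\mathbf{A}(\cdot,\cdot,\nabla u)$ at $(x_0+rx,s+\theta t)$.

Set $\widetilde g(z):=\Gamma^{-1}g(x_0+rx,s+\theta t,kz/r)$, suppressing the
dependence on $(x,t)$. This function is increasing, and \eqref{eq1.2},
$({\rm g}_1)$, \eqref{eq2.1} give
\begin{equation}\label{eq2.3}
\begin{gathered}
\mathbf{a}\cdot\nabla w\geqslant K_1\,\widetilde g(|\nabla w|)\,|\nabla w|,\qquad
|\mathbf{a}|\leqslant K_2\,\widetilde g(|\nabla w|),\\
z^{p-1}\leqslant\widetilde g(z)\leqslant c_1z^{q-1}\quad\text{for }z\geqslant1 .
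\end{gathered}
\end{equation}
In particular, $\mathbf{a}\in L^{q/(q-1)}(B\times(0,\tau))$.

\begin{lemma}\label{lem2.2}
Let $w$ be a normalized solution on $[0,\tau]$. Let $\phi(x)$ be a Lipschitz
function with $\phi\leqslant0$ on $\partial B$ and $|\nabla\phi|\leqslant L$,
where $L\geqslant1$, and put $f:=(\phi-w)_+$. Then for
$0\leqslant t_1\leqslant t_2\leqslant\tau$
\begin{equation}\label{eq2.4}
\int f^2(t_2)\,dm+K_1\int_{t_1}^{t_2}\!\!\int_{\{f(t)>0\}}|\nabla w|^p\,dm\,dt
\leqslant\int f^2(t_1)\,dm+\gamma L^q\int_{t_1}^{t_2}m\{f(t)>0\}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $t_2<\tau$. The Steklov averages
$w_h(t):=h^{-1}\int_t^{t+h}w\,dt'$ satisfy $\partial_tw_h=\dv\mathbf{a}_h$.
Since $0\leqslant(\phi-w_h)_+\leqslant\phi_+$, the function $(\phi-w_h(t))_+$
lies in $W^{1,q}_0(B)$. Testing with it and letting $h\to0$, we find
$$
\int f^2(t_2)\,dm-\int f^2(t_1)\,dm
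=2\int_{t_1}^{t_2}\!\!\int_{\{f(t)>0\}}\mathbf{a}\cdot(\nabla\phi-\nabla w)\,dm\,dt .
$$
With $z:=|\nabla w|$, it follows from \eqref{eq2.3} that
$$
2\,\mathbf{a}\cdot(\nabla\phi-\nabla w)+K_1z^p
\leqslant2\,\widetilde g(z)\,(K_2L-K_1z)+K_1z^p .
$$
Let $z_0:=L\max\{1,2K_2/K_1\}$. For $z\geqslant z_0$ the right-hand side is at
most $K_1(z^p-\widetilde g(z)z)\leqslant0$. For $z<z_0$ it is at most
$2c_1K_2Lz_0^{q-1}+K_1z_0^p\leqslant\gamma L^q$. This proves \eqref{eq2.4}.
\end{proof}

\subsection{De\,Giorgi type lemmas}

The first lemma is De\,Giorgi's iteration, with smallness assumed at the
initial time only.

\begin{lemma}\label{lem2.3}
There is $\delta_*\in(0,1)$, depending only on the data, with the following
property. For every $\delta\in(0,\delta_*]$ there is $\nu\in(0,\frac14)$,
depending only on the data and $\delta$, such that each normalized solution on
$[0,\delta]$ with $m\{w(0)<1\}\leqslant2\nu$ satisfies
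$$
w\geqslant\tfrac14\quad\text{a.e. in }B_{1/2}(0)\times(\delta/2,\delta).
$$
If $w(0)\geqslant1$ a.e. in $B$, this bound holds a.e. in
$B_{1/2}(0)\times(0,\delta)$.
\end{lemma}

\begin{proof}
Let $b:=16^n$ and $2\nu:=\delta b^{-J}$, where the integer $J\geqslant2$ will
be chosen below. Put $t_j:=0$ for $0\leqslant j\leqslant J$ and
$t_{j+1}:=t_j+2^{-j}\delta$ for $j\geqslant J$, so that $t_j$ increases to
$2^{1-J}\delta\leqslant\delta/2$. Define
$$
f_j:=\big(\tfrac34+2^{-j-2}-|x|-w\big)_+,\qquad
a_j:=\int_{t_j}^{\delta}m\{f_j(t)>0\}\,dt,\qquad
e_j:=\min_{t_j\leqslant t\leqslant t_{j+1}}\int f_j^2(t)\,dm .
$$
Apply Lemma \ref{lem2.2} with $L=1$, starting from a time at which this minimum
is attained. Since $|\nabla f_j|\leqslant2+|\nabla w|^p$ on $\{f_j>0\}$, we get
$$
\sup_{t_{j+1}\leqslant t\leqslant\delta}\int f_j^2(t)\,dm
+\int_{t_{j+1}}^{\delta}\!\int|\nabla f_j|\,dm\,dt\leqslant\gamma\,(e_j+a_j).
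$$
We have $\{f_{j+1}>0\}=\{f_j>h\}$ with $h=2^{-j-3}$. Hence, by the inequalities
of Chebyshev and Sobolev, for a.e. $t$
$$
m\{f_{j+1}(t)>0\}=m\{f_j(t)>h\}^{\frac1n}\,m\{f_j(t)>h\}^{\frac{n-1}{n}}
\leqslant\left(\frac1{h^2}\int f_j^2(t)\,dm\right)^{\frac1n}
\frac{\gamma}{h}\int|\nabla f_j(t)|\,dm .
$$
Integrating over $(t_{j+1},\delta)$ and using $1+2/n\leqslant2$, we obtain
\begin{equation}\label{eq2.5}
a_{j+1}\leqslant\gamma_0\,4^j\,(e_j+a_j)^{1+\frac1n},
\end{equation}
where $\gamma_0\geqslant1$ depends only on the data.

Set $\delta_*:=(4\gamma_0b)^{-n}$ and, for $\delta\leqslant\delta_*$, choose
$J$ so large that $4\gamma_0b\,2^{-J/2}\leqslant\delta$. We show by induction
that $a_j\leqslant\delta b^{-j}$. This is clear for $j=0$; assume it for some
$j$, and note that $0\leqslant f_j\leqslant1$ and $b^{-j/n}=16^{-j}$.

If $j<J$, then $e_j\leqslant m\{w(0)<1\}\leqslant\delta b^{-j}$, and
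\eqref{eq2.5} gives
$$
a_{j+1}\leqslant\gamma_04^j(2\delta b^{-j})^{1+\frac1n}
\leqslant4\gamma_0\,\delta^{\frac1n}\,\delta b^{-j}\leqslant\delta b^{-j-1}.
$$
If $j\geqslant J$, then $e_j\leqslant a_j/(t_{j+1}-t_j)\leqslant2^jb^{-j}$, and
\eqref{eq2.5} gives
$$
a_{j+1}\leqslant\gamma_04^j(2^{j+1}b^{-j})^{1+\frac1n}
\leqslant4\gamma_0\,2^{-j/2}\,b^{-j}\leqslant\delta b^{-j-1}.
$$
Thus $a_j\to0$, and therefore $w\geqslant\frac34-|x|$ a.e. in
$B\times(2^{1-J}\delta,\delta)$. This yields the first assertion. If
$w(0)\geqslant1$, the argument applies with arbitrarily large $J$, which yields
the second.
\end{proof}

For $\nu\in(0,\frac14)$ let $B':=B_{1-d}(0)$, where $d$ is determined by
$m(B\setminus B')=\nu/4$. Put
$$
\phi(x):=\min\left\{1,\frac{1-|x|}{d}\right\},\qquad
m_\phi(E):=\int_E\phi^2\,dm .
$$
As $\phi=1$ in $B'$, for every measurable $E\subset B$ we have
\begin{equation}\label{eq2.6}
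m_\phi(E)\leqslant m(E)\leqslant m_\phi(E)+\nu/4 .
\end{equation}

\begin{lemma}\label{lem2.4}
There is $\varepsilon\in(0,\nu)$, depending only on the data and $\nu$, such
that for every $\alpha\in[\nu,1-\nu]$ and every normalized solution on
$[0,\varepsilon]$
$$
m_\phi\{w(0)<1\}\leqslant\alpha\quad\Longrightarrow\quad
m_\phi\{w(\varepsilon)<\varepsilon\}\leqslant\alpha-\varepsilon .
$$
\end{lemma}

\begin{proof}
Suppose that the implication fails for some $\varepsilon\in(0,\nu)$, $\alpha$
and $w$. We will bound $\varepsilon$ from below. Constants denoted by $C$
depend only on the data and $\nu$. Consider the two energies
$$
E_1(t):=\int(\phi-w(t))_+^2\,dm,\qquad E_2(t):=\int(\phi-2w(t))_+^2\,dm .
$$
Clearly $E_2\leqslant E_1$ and $E_1(0)\leqslant\alpha$. Since
$(\phi-2w)_+^2\geqslant\phi^2-4\varepsilon$ where $w<\varepsilon$, our
assumption gives $E_2(\varepsilon)\geqslant\alpha-5\varepsilon$. Apply Lemma
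\ref{lem2.2} with $\phi$ on $[0,t]$ and with $\phi/2$ on $[t,\varepsilon]$. The
result is
\begin{equation}\label{eq2.7}
\alpha-C\varepsilon\leqslant E_2(t)\leqslant E_1(t)\leqslant\alpha+C\varepsilon
\quad\text{for all }t\in[0,\varepsilon].
\end{equation}
The same lemma, with $\phi$ on $[0,\varepsilon]$, also gives
$$
K_1\int_0^\varepsilon\!\!\int_{B'\cap\{w(t)<1\}}|\nabla w|^p\,dm\,dt
\leqslant E_1(0)-E_1(\varepsilon)+C\varepsilon\leqslant C\varepsilon .
$$
We can therefore fix a time $t$ at which $w=w(t)$ belongs to $W^{1,q}(B)$ and
\begin{equation}\label{eq2.8}
\int_{B'\cap\{w<1\}}|\nabla w|^p\,dm\leqslant C .
\end{equation}

We now show that \eqref{eq2.7} forces $w$ to have a thin transition layer. Put
$$
S:=B'\cap\{w<\tfrac12\},\qquad D:=B'\cap\{\tfrac14<w<\tfrac12\},\qquad
H:=(\phi-w)_+^2-(\phi-2w)_+^2 .
$$
Then $H\geqslant0$ and $\int H\,dm=E_1(t)-E_2(t)\leqslant C\varepsilon$. On $S$
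we have $H=w(2-3w)$, and hence
$$
H\geqslant\tfrac14\ \text{ on }D,\qquad
(\phi-w)_+^2+3H=1+4w(1-2w)\geqslant1\ \text{ on }S .
$$
Moreover, $E_2(t)\leqslant m\{w<\frac12\}\leqslant m(S)+\nu/4$. Together with
\eqref{eq2.7}, these inequalities give
$$
m(D)\leqslant C\varepsilon,\qquad
\alpha-\frac{\nu}{4}-C\varepsilon\leqslant m(S)\leqslant\alpha+C\varepsilon .
$$
Since $\nu\leqslant\alpha\leqslant1-\nu$, each of the sets
$$
S\setminus D=B'\cap\{w\leqslant\tfrac14\},\qquad
B'\setminus S=B'\cap\{w\geqslant\tfrac12\}
$$
has $m$-measure at least $3\nu/4-C\varepsilon$. So either
$C\varepsilon\geqslant\nu/4$, or both measures exceed $\nu/2$. In the latter
case Lemma \ref{lem2.1}, H\"older's inequality and \eqref{eq2.8} imply
$$
\nu^2\leqslant\gamma\int_D|\nabla w|\,dm
\leqslant C\,m(D)^{1-\frac1p}\leqslant C\varepsilon^{1-\frac1p}.
$$
In both cases $\varepsilon$ is bounded from below by a positive number that
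depends only on the data and $\nu$. Any smaller $\varepsilon\in(0,\nu)$ has the
required property.
\end{proof}

\section{Continuity of solutions}\label{Sect3}

In this section $({\rm g}_1)$ and $({\rm g}_2)$ hold in
$Q_{R_0,R_0}(x_0,t_0)$, and we write $Q_{r,\theta}$ for
$Q_{r,\theta}(x_0,t_0)$. For $0<r<R_0$ define
$$
g_r(z):=\inf_{(x,t)\in Q_{r,r}}g(x,t,z),\qquad
\theta(k,r):=\frac{kr}{g_r(k/r)} .
$$
By $({\rm g}_2)$,
\begin{equation}\label{eq3.1}
g_r(k/r)\leqslant g(x,t,k/r)\leqslant c_1\,g_r(k/r)\quad\text{in }Q_{r,r},
\quad\text{if }0<k\leqslant\lambda(r).
\end{equation}
It follows that $g_r$ is positive. It inherits the inequalities $({\rm g}_1)$,
and $g_{r'}\geqslant g_r$ for $r'<r$.

\subsection{Reduction of the oscillation}

\begin{lemma}\label{lem3.1}
There are $\eta\in(0,1)$ and $\Lambda>1$, depending only on the data, with the
following property. Let $0<r<R_0$, $0<k\leqslant\lambda(r)$ and
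$\omega\geqslant2k$, and suppose that $\theta:=\theta(k,r)$ satisfies
$\Lambda\theta\leqslant r$. Then
$$
\osc_{Q_{r,\Lambda\theta}}u\leqslant\omega\quad\Longrightarrow\quad
\osc_{Q_{r/2,\eta\theta}}u\leqslant\omega-\eta k .
$$
\end{lemma}

\begin{proof}
Take $\delta=\delta_*$ and the corresponding $\nu$ from Lemma \ref{lem2.3}, and
then $\varepsilon$ from Lemma \ref{lem2.4}. Let $N$ be the least integer with
$\frac12-N\varepsilon\leqslant\nu$, and put
$$
\Lambda:=(N+1)\,\varepsilon^{-qN},\qquad \eta:=\delta\varepsilon^N/4,\qquad
\theta_j:=\theta(\varepsilon^jk,r),\quad 0\leqslant j\leqslant N .
$$
By $({\rm g}_1)$ we have
$\varepsilon^N\theta\leqslant\theta_j\leqslant\varepsilon^{-qN}\theta$. Define
times $s_0<\dots<s_N$ backwards from $t_0$ by
$$
s_N:=t_0-\delta\theta_N,\qquad s_j:=s_{j+1}-\varepsilon\theta_j,\quad 0\leqslant j<N .
$$
All of them lie in $(t_0-\Lambda\theta,t_0)$.

Let $\mu$ be the essential infimum of $u$ in $Q_{r,\Lambda\theta}$. The
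functions $u-\mu$ and $\mu+\omega-u$ are non-negative in this cylinder, and
their sum is $\omega\geqslant2k$. They cannot both be less than $k$ at the same
point, so one of them, which we call $v$, satisfies
\begin{equation}\label{eq3.2}
|B_r(x_0)\cap\{v(\cdot,s_0)<k\}|\leqslant\tfrac12|B_r(x_0)| .
\end{equation}
By \eqref{eq3.1}, the function
$$
w_j(x,t):=\frac{v(x_0+rx,\,s_j+\theta_jt)}{\varepsilon^jk}
$$
is a normalized solution on $[0,\varepsilon]$ if $j<N$, and on $[0,\delta]$ if
$j=N$. Also $w_{j+1}(0)=w_j(\varepsilon)/\varepsilon$. Starting from
\eqref{eq3.2} and applying Lemma \ref{lem2.4} with
$\alpha=\frac12-j\varepsilon$ for $j=0,\dots,N-1$, we get
$$
m_\phi\{w_j(0)<1\}\leqslant\tfrac12-j\varepsilon,\quad 0\leqslant j\leqslant N .
$$
Hence $m\{w_N(0)<1\}\leqslant2\nu$ by \eqref{eq2.6}, and Lemma \ref{lem2.3}
gives $v\geqslant\varepsilon^Nk/4$ a.e. in $Q_{r/2,\,\delta\theta_N/2}$. In
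particular, $\eta k\leqslant v\leqslant\omega$ a.e. in $Q_{r/2,\eta\theta}$,
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th1.2}}

Fix an integer $l\geqslant3$ such that $\sigma:=2^{-l}\leqslant\eta/\Lambda$.
Since $(4/3)^l\geqslant2$,
\begin{equation}\label{eq3.3}
\lambda(\sigma r)\geqslant(2/3)^l\lambda(r)\geqslant2\sigma\lambda(r),\quad 0<r<R_0 .
\end{equation}
Thus $\lambda(r)/r\to+\infty$ along the sequence $r=\sigma^jR_0/2$. For these
$r$ we have $g_r\geqslant g_{R_0/2}$, and $g_{R_0/2}(z)\to+\infty$ as
$z\to+\infty$. So we can fix $\rho\in(0,R_0)$ with
\begin{equation}\label{eq3.4}
\lambda(\rho)\geqslant\rho,\qquad g_\rho\big(\lambda(\rho)/\rho\big)\geqslant\Lambda .
\end{equation}
Put $\omega_0:=2M$ and, for $j\geqslant0$,
$$
r_j:=\sigma^j\rho,\quad k_j:=\frac{\omega_j\lambda(r_j)}{2M},\quad
\omega_{j+1}:=\omega_j-\eta k_j,\quad
\Theta_j:=\theta(k_j,r_j),\quad Q_j:=Q_{r_j,\Lambda\Theta_j}.
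$$
Since $\lambda\leqslant1\leqslant M$, we have $2k_j\leqslant\omega_j$,
$\omega_j/2\leqslant\omega_{j+1}\leqslant\omega_j$ and
$k_j\leqslant\lambda(r_j)$. The sequence $k_j$ is non-increasing, while
$k_j/r_j$ is non-decreasing by \eqref{eq3.3}. Consequently
$$
\Theta_{j+1}=\frac{k_{j+1}r_{j+1}}{g_{r_{j+1}}(k_{j+1}/r_{j+1})}
\leqslant\frac{\sigma k_jr_j}{g_{r_j}(k_j/r_j)}=\sigma\Theta_j .
$$
This shows that $Q_{j+1}\subset Q_{r_j/2,\,\eta\Theta_j}$. It also gives
$\Lambda\Theta_j\leqslant r_j$ for all $j$, because
$\Lambda\Theta_0\leqslant\rho$ by \eqref{eq3.4}. By Lemma \ref{lem3.1} and
induction,
\begin{equation}\label{eq3.5}
\osc_{Q_j}u\leqslant\omega_j
=2M\prod_{i<j}\left(1-\frac{\eta\lambda(r_i)}{2M}\right)
\leqslant2M\exp\bigg(-\frac{\eta}{2M}\sum_{i<j}\lambda(r_i)\bigg).
\end{equation}

It remains to rewrite this for $r_{j+1}<r\leqslant r_j$. Let $1/c$ be the
supremum of $g(\cdot,\cdot,1)$ in $Q_{\rho,\rho}$, which is finite by
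\eqref{eq3.1} with $k=r=\rho$. The number $z:=k_j/r_j$ lies in $[1,1/r_j]$, so
$({\rm g}_1)$ gives
$\Theta_j=r_j^2z/g_{r_j}(z)\geqslant c\,r_j^2z^{2-q}\geqslant c\,r_j^\kappa$.
Hence $Q_{r,cr^\kappa}\subset Q_j$. Finally,
$$
\int_r^\rho\lambda(s)\,\frac{ds}{s}
\leqslant\ln\frac1\sigma\,\bigg(1+\sum_{i<j}\lambda(r_i)\bigg).
$$
As $e^{\eta/(2M)}<2$, inequality \eqref{eq3.5} implies \eqref{eq1.4} with
$\beta=\eta/(2\ln\frac1\sigma)$. \qed

\subsection{Proof of Theorem \ref{th1.1}}

By \eqref{eq1.3} and Theorem \ref{th1.2}, there is a number $\ell$ such that
$\esssup_{Q_{r,cr^\kappa}}|u-\ell|\to0$ as $r\to0$. Since $u$ is continuous in
time with values in $L^2_{\rm loc}$, we also have
$\esssup_{B_r(x_0)}|u(\cdot,t_0)-\ell|\to0$.

To treat $t>t_0$, put
$$
Q_r^+:=B_r(x_0)\times(t_0,t_0+r),\qquad \mu:=\lim_{r\to0}\,\essinf_{Q_r^+}u,
$$
and suppose that $k:=\ell-\mu>0$. Fix $r$ so small that
$\overline{Q_r^+}\subset\Omega_T$ and the function $v:=u-\mu+k/8$ satisfies
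$v\geqslant0$ a.e. in $Q_r^+$ and $v(\cdot,t_0)\geqslant k$ a.e. in $B_r(x_0)$.
By $({\rm g}_0)$ and $({\rm g}_1)$, condition \eqref{eq2.1} holds in $Q_r^+$
with some $\Gamma>0$ and some finite constant in place of $c_1$. Apply the last
assertion of Lemma \ref{lem2.3} with this constant, taking $\delta$ so small
that $\delta\theta\leqslant r$, where $\theta=kr/\Gamma$. It gives
$v\geqslant k/4$, that is, $u\geqslant\mu+k/8$, a.e. in
$B_{r/2}(x_0)\times(t_0,t_0+\delta\theta)$. This contradicts the definition of
$\mu$. Hence $\mu\geqslant\ell$, and the same argument for $-u$ gives
$\lim_{r\to0}\esssup_{Q_r^+}u\leqslant\ell$. Thus $u$ has the essential limit
$\ell$ at $(x_0,t_0)$.

If the hypotheses hold at every point of $\Omega_T$, these essential limits
define a continuous function, which agrees with $u$ a.e. by the Lebesgue
differentiation theorem. \qed

\begin{thebibliography}{99}

\bibitem{Ant}
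C.\,A. Antonini, Schauder estimates for quasilinear parabolic equations with
general Orlicz growth, arXiv:2610.27426.

\bibitem{CCV}
L. Caffarelli, C.\,H. Chan, A. Vasseur, Regularity theory for parabolic
nonlinear integral operators, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{CaVa}
L. Caffarelli, A. Vasseur, Drift diffusion equations with fractional diffusion
and the quasi-geostrophic equation, Ann. of Math. \textbf{171} (2010),
1903--1930.

\bibitem{ChDB}
Y.\,Z. Chen, E. DiBenedetto, H\"older estimates of solutions of singular
parabolic equations with measurable coefficients, Arch. Rational Mech. Anal.
\textbf{118} (1992), 257--271.

\bibitem{CiVe}
S. Ciani, V. Vespri, A new short proof of regularity for local weak solutions
for a certain class of singular parabolic equations, arXiv:2003.00746.

\bibitem{DB}
E. DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.

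\bibitem{DGV}
E. DiBenedetto, U. Gianazza, V. Vespri, Harnack's Inequality for Degenerate and
Singular Parabolic Equations, Springer, New York, 2012.

\bibitem{GSV}
U. Gianazza, M. Surnachev, V. Vespri, A new proof of the H\"older continuity of
solutions to $p$-Laplace type parabolic equations, Adv. Calc. Var. \textbf{3}
(2010), 263--278.

\bibitem{Gue}
J. Guerand, Quantitative regularity for parabolic De Giorgi classes,
arXiv:1903.07421.

\bibitem{HSV}
O.\,V. Hadzhy, I.\,I. Skrypnik, M.\,V. Voitovych, Interior continuity,
continuity up to the boundary and Harnack's inequality for double-phase
elliptic equations with non-logarithmic conditions, arXiv:2012.10960.

\bibitem{HL1}
S. Hwang, G.\,M. Lieberman, H\"older continuity of bounded weak solutions to
generalized parabolic $p$-Laplacian equations I: degenerate case, Electron. J.
Differential Equations \textbf{2015}, no. 287, 1--32.

\bibitem{HL2}
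S. Hwang, G.\,M. Lieberman, H\"older continuity of bounded weak solutions to
generalized parabolic $p$-Laplacian equations II: singular case, Electron. J.
Differential Equations \textbf{2015}, no. 288, 1--24.

\bibitem{LiaoUn}
N. Liao, A unified approach to the H\"older regularity of solutions to
degenerate and singular parabolic equations, J. Differential Equations
\textbf{268} (2020), 5704--5750.

\bibitem{LiaoDG}
N. Liao, Remarks on parabolic De Giorgi classes, arXiv:2004.14324.

\bibitem{SVB1}
I.\,I. Skrypnik, M.\,V. Voitovych, $\mathcal{B}_1$ classes of De
Giorgi-Ladyzhenskaya-Ural'tseva and their applications to elliptic and
parabolic equations with generalized Orlicz growth conditions, Nonlinear Anal.
\textbf{202} (2021), 112135.

\bibitem{SV}
I.\,I. Skrypnik, M.\,V. Voitovych, On the continuity of solutions of
quasilinear parabolic equations with generalized Orlicz growth under
non-logarithmic conditions, Ann. Mat. Pura Appl. \textbf{201} (2022),
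1381--1416; arXiv:2102.01550 (numbering follows the arXiv version).

\bibitem{Zh}
V.\,V. Zhikov, On the density of smooth functions in Sobolev-Orlicz spaces,
J. Math. Sci. (N.Y.) \textbf{132} (2006), 285--294.

\end{thebibliography}

\end{document}
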